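\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf\Large Stochastic Integral Equations for Local Times of L\'evy Processes with Gaussian Components and Two-Sided Jumps}
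\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu proved that the local times of a spectrally positive L\'evy process with a Gaussian component, taken at an inverse local time, solve a stochastic Volterra equation, and that the solution is strong if the jumps have finite variation. We remove all assumptions on the jumps and the drift. For every real L\'evy process with a Gaussian component, the local times on the whole line solve a stochastic convolution equation whose kernel is the resolvent density. With jumps of both signs this equation has no causal direction, so adaptedness is replaced by a stopping set property.

We prove that the local times are the minimal solution, that this solution is strong, and that it is the only finite solution in the recurrent case. Moreover, the driving white noise and Poisson random measure determine the entire path. The proof attaches to two solutions a random holomorphic function with real boundary values and shows that its singularities are removable.
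\end{abstract}

\section{Introduction and main results}

The local times of a L\'evy process measure how long the path stays at each level, and it is a classical problem to describe them as a process indexed by the level. For Brownian motion, Ray \cite{Ray} and Knight \cite{Knight} identified them with squared Bessel processes. Once the path jumps, the Markov property in the level is lost \cite{EK}. Isomorphism theorems still give access to the law \cite{MR}, and continuity is completely understood \cite{Barlow}, but these results do not express the local times in terms of a driving noise.

More is known when all jumps have the same sign. A\"id\'ekon, Hu and Shi \cite{AHS} built from a Brownian path a white noise, indexed by level and local time, that drives the Ray--Knight processes. Li, Li and Zhang \cite{LLZ} did the same for the height process of a L\'evy forest. For the L\'evy process itself, Lambert \cite{Lambert} related the compound Poisson case to branching processes, and Contreras and Rivero \cite{CR} gave Poissonian descriptions in the spectrally one-sided case.

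The closest results are due to Xu, who obtained stochastic Volterra equations for the local times of spectrally positive stable processes \cite{Xu1} and of spectrally positive processes with a Gaussian component \cite{Xu2}. The main theorem of \cite{Xu2} assumes that there are no negative jumps and that the mean is finite and non-positive. It identifies the local times on the positive half-line with the solution of such an equation, which is unique in law. The solution is shown there to be strong if, in addition, the jumps have finite variation.

In this work we treat every L\'evy process with a Gaussian component. The jumps may have both signs, infinite variation on both sides, and arbitrary tails. The new difficulty is that jumps from above a level now affect the local time at that level. The equation is then no longer of Volterra type, and one cannot apply It\^o's formula in the level as in the method of Yamada and Watanabe \cite{YW}. Strong solvability cannot be taken for granted even for causal equations with square-root noise; see \cite{Huber,XZ} for the failure of pathwise uniqueness.

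\subsection{Main results}

Let $\xi$ be a real L\'evy process started at $0$, with filtration $(\mathscr F_t)$ and generator
\begin{equation}\label{gen}
\cL\varphi(s)=-b\varphi'(s)+c\varphi''(s)+\int_\R\big(\varphi(s+y)-\varphi(s)-y\varphi'(s)\one_{\{|y|\le1\}}\big)\,\nu(dy).
\end{equation}
Here $b\in\R$, $\nu$ is an arbitrary L\'evy measure, and our only assumption is $c>0$. The process has jointly continuous local times $L_\xi(x,t)$, normalized as occupation densities; see \cite{Barlow} and \cite[Chapter V]{Bertoin}. For $\zeta>0$ put
\[
\tau^L_\xi(\zeta):=\inf\{t:L_\xi(0,t)\ge\zeta\}.
\]
Let $L^\xi_\zeta$ be the process $\{L_\xi(x,\tau^L_\xi(\zeta)):x\in\R\}$ conditioned on $\tau^L_\xi(\zeta)<\infty$. This event has probability one when $\xi$ is recurrent. The kernel of our equation is the \emph{resolvent density} $G$, that is, the continuous density of $\int_0^\infty e^{-t}\,\P(\xi(t)\in\cdot)\,dt$.

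A \emph{noise} is an independent pair $\cN=(B_c,N_\nu)$. Here $B_c$ is a Gaussian white noise on $\R\times(0,\infty)$ with intensity $2c\,ds\,dz$, and $N_\nu$ is a Poisson random measure on $\R\times(0,\infty)\times\R$ with intensity $ds\,dz\,\nu(dy)$. The compensated measure is $\widetilde N_\nu$.

Let $\mathbb S_n$ be the set of compactly supported functions $f:\R\to\{0,2^{-n},2\cdot2^{-n},\dots\}$ that are constant on each interval $[j2^{-n},(j+1)2^{-n})$. Let $\mathscr N_f$ be the $\sigma$-field generated by the noise in $A_f:=\{(s,z):0<z\le f(s)\}$.

\begin{definition}
A \emph{stopping line} is a random element $X$ of $C_c(\R;\R_+)\cup\{\infty\}$ such that $\P(X\le f\,|\,\cN)$ is $\mathscr N_f$-measurable for all $f\in\bigcup_n\mathbb S_n$.
\end{definition}

This is a randomized stopping set, as in \cite{Kurtz}; compare the local sets of \cite{SS}. The value $\infty$ accounts for the event $\tau^L_\xi(\zeta)=\infty$. Let $X^n$ be the smallest element of $\mathbb S_n$ above $X$. On $\{X<\infty\}$, stochastic integrals over $\{z\le X(s)\}$ are defined as limits in probability of the integrals over $A_{X^n}$; see Lemma~\ref{L.int}. A \emph{solution} of
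\begin{equation}\label{SIE}
\begin{split}
X(0)&=\zeta,\\
X(x)&=\int_\R G(x-s)X(s)\,ds-\int_\R\int_0^{X(s)}G'(x-s)\,B_c(ds,dz)\\
&\quad+\int_\R\int_0^{X(s)}\!\!\int_\R\big(G(x-s-y)-G(x-s)\big)\,\widetilde N_\nu(ds,dz,dy),\qquad x\in\R,
\end{split}
\end{equation}
is a stopping line for which each of these identities holds a.s.\ on $\{X<\infty\}$. No moment condition is imposed. A solution is \emph{strong} if it is a.s.\ equal to a measurable function of $\cN$. The next two theorems are proved in Section~\ref{S.strong}.

\begin{theorem}\label{T1}
Let $c>0$, let $b$ and $\nu$ be arbitrary, and let $\zeta>0$. Equation \eqref{SIE} has a strong solution $X_\zeta$ with the following properties.
\begin{enumerate}
\item[(1)] We have $\P(X_\zeta<\infty)=\P(\tau^L_\xi(\zeta)<\infty)$. Conditioned on being finite, $X_\zeta$ has the law of $L^\xi_\zeta$.
\item[(2)] Every solution $X$ driven by the same noise satisfies $X\ge X_\zeta$ a.s. If $\P(X<\infty)=\P(X_\zeta<\infty)$, then $X=X_\zeta$ a.s.
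\end{enumerate}
In particular, if $\xi$ is recurrent, then \eqref{SIE} has a pathwise unique finite solution, which is strong and has the law of $L^\xi_\zeta$.
\end{theorem}

\begin{remark}
Suppose that $\xi$ is spectrally positive with scale function $W$. By Lemma~\ref{L.equiv}, the kernel $G(x-\cdot)$ in \eqref{SIE} may be exchanged for other test functions. For $x>0$, the choice $s\mapsto W(x)-W(x-s^+)$ gives
\begin{align*}
X(x)&=\zeta cW'(x)+\sum_i\big(W(x)-W(x-o_i)\big)+\int_0^x\!\int_0^{X(s)}W'(x-s)\,B_c(ds,dz)\\
&\quad+\int_0^x\!\int_0^{X(s)}\!\!\int_0^\infty\big(W(x-s)-W(x-s-y)\big)\,\widetilde N_\nu(ds,dz,dy),
\end{align*}
where the $o_i$ are the overshoots of the jumps across $0$. This has the form of the equation in \cite[Theorem 1.1]{Xu2}, where the overshoots are supplied by a separate Poisson random measure.
\end{remark}

The solutions for different values of $\zeta$ come from a single path, which the noise also determines.

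\begin{theorem}\label{T2}
Let $c>0$ and let $b$ and $\nu$ be arbitrary. There is a measurable map $\mathfrak X$ such that, for every noise $\cN$, the process $\xi=\mathfrak X(\cN)$ is a L\'evy process with generator \eqref{gen} and the following holds. For each $\zeta>0$, almost surely $X_\zeta=L_\xi(\cdot,\tau^L_\xi(\zeta))$ if $\tau^L_\xi(\zeta)<\infty$, and $X_\zeta=\infty$ otherwise. In particular, $X_{\zeta_1}\le X_{\zeta_2}$ a.s.\ when $\zeta_1\le\zeta_2$.
\end{theorem}

Theorem~\ref{T1}(2) is a continuum version of the least action principle for walks driven by stacks of instructions \cite{DF,BL}. In a discrete model, the maximum of two solutions fails to solve the equation by a non-negative integer-valued measure $\Pi$. Our main task is to prove this positivity when $\Pi$ is only known to be a distribution.

The idea is as follows. If $\Pi$ were a finite signed sum of unit masses, then $\exp\int\log(z-s)\,\Pi(ds)$ would be a rational function with poles at the negative masses. Now $\Pi$ can be computed from either the positive or the negative part of the difference of the solutions, and at each level one of these parts vanishes. This leads to an $L^1$ bound on the real line, which no pole can satisfy. The actual argument adapts the classical fact that an $H^1$ function with real boundary values continues analytically; see \cite{GMR}. It also uses improved bounds on the difference of two solutions near its zeros, in the spirit of \cite{MPS}. The Gaussian component is essential to this argument, and we make no claim for $c=0$.

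\smallskip
{\it\textbf{Organization of this paper.}} Section~\ref{S.prelim} develops integration under stopping lines. Section~\ref{S.rep} builds a noise from the path and shows that the local times solve \eqref{SIE}. Section~\ref{S.comp} proves the positivity of $\Pi$. Section~\ref{S.strong} deduces both theorems.

\smallskip
{\it\textbf{Notation.}} We write $x^\pm=(\pm x)\vee0$ and $\bar\nu(r)=\nu(\{|y|>r\})$. The Dirac mass at $x$ is $\delta_x$, the oscillation of $f$ on $J$ is $\osc_Jf$, and $P_h(v)=h/(\pi(h^2+v^2))$ is the Poisson kernel. Constants denoted by $C$ are deterministic and may vary between occurrences.

\section{Preliminaries}\label{S.prelim}

\subsection{Test functions and the resolvent density}

Let $\T$ be the space of bounded continuous functions on $\R$ whose distributional second derivative is a signed Radon measure. It is stable under products and under composition with smooth functions. We say that $\varphi_n\to\varphi$ \emph{in $\T$} if the convergence is bounded and pointwise, and $\sup_n|\varphi_n''|(J)<\infty$ for every bounded $J$. In that case $\varphi_n'\to\varphi'$ in $L^2_{\rm loc}$ and $\varphi_n''\to\varphi''$ vaguely. Every element of $\T$ is a limit in $\T$ of functions in $C_c^\infty$.

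Put
\[
k(v):=\int_{[-1,1]}(|y|-|v|)^+\one_{\{yv>0\}}\,\nu(dy),\qquad \omega(r):=1+k(r)+k(-r),\quad r>0.
\]
Then $k$ is integrable, and $\omega$ is non-increasing and integrable at $0$. By Taylor's formula,
\begin{equation}\label{Lk}
\cL\varphi=c\varphi''+\Big(\int k(t-s)\,\varphi''(dt)-b\varphi'(s)+\int_{|y|>1}\big(\varphi(s+y)-\varphi(s)\big)\nu(dy)\Big)ds.
\end{equation}
This defines $\cL\varphi$ as a signed Radon measure for every $\varphi\in\T$. We also write $\cH\varphi:=e^{-\varphi}\cL e^{\varphi}$. Let $\varPhi$ be the characteristic exponent, so that $\cL e^{\ii\lambda\cdot}=-\varPhi(\lambda)e^{\ii\lambda\cdot}$ and $\re\varPhi(\lambda)\ge c\lambda^2$.

\begin{lemma}\label{L.G}
The function $G$ belongs to $\T$ and is positive a.e., and $G''$ is a finite measure. Moreover, $\cL G(x-\cdot)=G(x-\cdot)-\delta_x$, and every $\varphi\in C_c^\infty$ satisfies $\varphi=\int G(x-\cdot)\psi(x)\,dx$ with $\psi=\varphi-\cL\varphi\in L^1$.
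\end{lemma}

\begin{proof}
The Fourier transform of $G$ is $1/(1+\varPhi)$, which is integrable. By \eqref{Lk}, the function $(1+\varPhi(\lambda))/(1+\lambda^2)$ equals $c$ plus the Fourier transform of an integrable function, and it has no zeros. By Wiener's lemma, its reciprocal equals $1/c$ plus such a transform. Hence $G-G''$ is a finite measure. Positivity holds because $\xi(t)$ has a positive density for $t>0$. The two identities express that the resolvent is the inverse of $1-\cL$.
\end{proof}

\subsection{Stochastic integrals under stopping lines}

An \emph{integrand} is a deterministic pair $\phi=(\phi_0(s),\phi_1(s,y))$ such that $\phi_1$ is bounded and $Q_\phi$ is locally integrable, where
\[
Q_\phi:=2c\phi_0^2+\int\phi_1^2\,d\nu,\qquad H_\phi:=c\phi_0^2+\int(e^{\phi_1}-1-\phi_1)\,d\nu.
\]
For $f\in\mathbb S_n$ put $M_f(\phi):=\int_{A_f}\phi_0\,dB_c+\int_{A_f\times\R}\phi_1\,d\widetilde N_\nu$.

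In this subsection $X$ and $X'$ are stopping lines that are conditionally independent given $\cN$. The case $X'=0$ is allowed. Clearly $X\vee X'$ is a stopping line. We write $U:=(X-X')^+$, and statements about $U$ refer to the event $\{X\vee X'<\infty\}$.

\begin{lemma}\label{L.int}
On $\{X<\infty\}$, the variables $M_{X^n}(\phi)$ converge in probability to a limit $M_X(\phi)$. With $M^U:=M_{X\vee X'}-M_{X'}$, we have
\begin{equation}\label{exp1}
\E\Big[\exp\Big\{M^U(\phi)-\int UH_\phi\Big\};\,X\vee X'<\infty\Big]\le\P(X'<\infty).
\end{equation}
If $|\phi_1|\le K$, then for all $\lambda,\eps>0$ and $\delta\ge0$,
\begin{equation}\label{leng}
\P\Big(|M^U(\phi)|>\eps,\ \int UQ_\phi\le\delta\Big)\le2\exp\{-\lambda\eps+\lambda^2e^{\lambda K}\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y'\le Y$ be random elements of $\mathbb S_n\cup\{\infty\}$. Assume that, for all $f\le g$ in $\mathbb S_n$, the variable $\P(Y'=f\,|\,\cN)$ is $\mathscr N_f$-measurable and $\P(Y'=f,Y=g\,|\,\cN)$ is $\mathscr N_g$-measurable. The variable
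\[
e(f,g):=\exp\Big\{M_g(\phi)-M_f(\phi)-\int(g-f)H_\phi\Big\}
\]
has mean one, is $\mathscr N_g$-measurable and is independent of $\mathscr N_f$. Hence, for $\bar g\ge f$ in $\mathbb S_n$,
\[
\sum_{f\le g\le\bar g}\E[e(f,g);Y'=f,Y=g]=\sum_{f\le g\le\bar g}\E[e(f,\bar g);Y'=f,Y=g]\le\E[e(f,\bar g);Y'=f]=\P(Y'=f).
\]
Let $\bar g\uparrow\infty$ and sum over $f$. This proves \eqref{exp1} with $(Y',Y)$ in place of $(X',X\vee X')$. Applying it to $\pm\lambda\phi$, and using $H_{\pm\lambda\phi}\le\lambda^2e^{\lambda K}Q_\phi$, gives \eqref{leng} for $(Y',Y)$.

The indicator of $\{X^n=f\}$ is a finite linear combination of indicators of events $\{X\le g\}$ with $g\le f$. So the assumption on $(Y',Y)$ holds for $(X^n,X^m)$ with $m\le n$. Since $\int(X^m-X)Q_\phi\to0$, inequality \eqref{leng} shows that $M_{X^n}(\phi)$ is Cauchy in probability. By conditional independence, the assumption also holds for $((X')^n,(X\vee X')^n)$. Fatou's lemma now gives \eqref{exp1}, and \eqref{leng} follows as before.
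\end{proof}

Call $(s,y)$ an \emph{atom of $U$} if $N_\nu$ has an atom $(s,z,y)$ with $X'(s)<z\le X(s)$. If $\phi_0=0$ and $\phi_1$ vanishes for $|y|$ below some positive constant, the limit defining $M^U$ can be taken pathwise. It gives the finite sum
\begin{equation}\label{sum}
M^U(\phi)=\sum_{\text{atoms of }U}\phi_1(s,y)-\int U(s)\int\phi_1(s,y)\,\nu(dy)\,ds.
\end{equation}

For $\varphi\in\T$, let $\nabla\varphi$ be the integrand $(\varphi'(s),\varphi(s+y)-\varphi(s))$. Define
\[
\Pi_X(\varphi):=\int X\,d\cL\varphi+M_X(\nabla\varphi),\qquad \Pi^U:=\Pi_{X\vee X'}-\Pi_{X'}.
\]
These functionals are linear and vanish on constants.

\begin{lemma}\label{L.Pi}
\begin{enumerate}
\item[(1)] If $\varphi_n\to\varphi$ in $\T$, then $\Pi_X(\varphi_n)\to\Pi_X(\varphi)$ in probability on $\{X<\infty\}$.
\item[(2)] For each compact interval $J$ there is a continuous process $\mathsf p$ such that $\Pi_X(\varphi)=\int\mathsf p\,d\varphi''$ a.s.\ on $\{X<\infty\}$, for each $\varphi\in\T$ supported in $J$.
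\item[(3)] For each $\varphi\in\T$,
\begin{equation}\label{exp2}
\E\Big[\exp\Big\{\Pi^U(\varphi)-\int U\,d\cH\varphi\Big\};\,X\vee X'<\infty\Big]\le\P(X'<\infty).
\end{equation}
\item[(4)] Let $\varphi\in\T$ and let $\varphi'$ have compact support in an open interval $J$. On the event that $U=0$ on $J$, the variable $\Pi^U(\varphi)$ is a.s.\ the finite sum of $\varphi(s+y)-\varphi(s)$ over the atoms of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $X$ is continuous with compact support, \eqref{Lk} gives $\int X\,d\cL\varphi_n\to\int X\,d\cL\varphi$. Also $Q_{\nabla(\varphi_n-\varphi)}\to0$ in $L^1_{\rm loc}$, so \eqref{leng} applies.

(2) Take $\theta\in C_c^\infty$ equal to $1$ on $J$. Put $\varphi_s=\frac12\theta\,|\cdot-s|$ and $\mathsf p(s)=\Pi_X(\varphi_s)$ for $s\in J$. The term $\int X\,d\cL\varphi_s$ is continuous in $s$. Both $\|\varphi_s-\varphi_{s'}\|_\infty$ and $\int Q_{\nabla(\varphi_s-\varphi_{s'})}$ are at most $C|s-s'|$. By \eqref{exp1}, on each event $\{X\le R\}$ the variables $|s-s'|^{-1/2}M_X(\nabla(\varphi_s-\varphi_{s'}))$ have uniformly bounded exponential moments. Kolmogorov's criterion gives a continuous version of $\mathsf p$. Finally, $\varphi=\int\varphi_s\,\varphi''(ds)$, and we apply (1) to Riemann sums.

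(3) This is \eqref{exp1}, because $\cH\varphi=\cL\varphi+H_{\nabla\varphi}$.

(4) By \eqref{leng} with $\delta=0$, the part of $\nabla\varphi$ with $s\in J$ contributes nothing. Formula \eqref{sum} applies to the remaining part, and its compensator equals $\int U\,d\cL\varphi$.
\end{proof}

By (2), we may and will treat $\Pi_X$ as a random distribution that acts pathwise on all compactly supported elements of $\T$.

\section{Stochastic integral representation of $L^\xi_\zeta$}\label{S.rep}

\begin{lemma}\label{L.equiv}
A stopping line $X$ solves \eqref{SIE} if and only if, a.s.\ on $\{X<\infty\}$, we have $X(0)=\zeta$ and $\Pi_X(\varphi)=0$ for each $\varphi\in\T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.G}, the second identity in \eqref{SIE} reads $\Pi_X(G(x-\cdot))=0$. By the same lemma, each $\varphi\in C_c^\infty$ is a limit in $\T$ of linear combinations of the functions $G(x-\cdot)$. Now apply Lemma~\ref{L.Pi}(1) twice.
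\end{proof}

We next record each increment of $\xi$ at the level and local time at which it occurs. This way of building a noise is taken from \cite{AHS}; see also \cite{LLZ}. For an $(\mathscr F_t)$-stopping time $\sigma$, put $L_\sigma:=L_\xi(\cdot,\sigma)$ if $\sigma<\infty$, and $L_\sigma:=\infty$ otherwise.

\begin{proposition}\label{P.exist}
On an extension of the probability space there is a noise $\cN$ such that, for every stopping time $\sigma$, the function $L_\sigma$ is a stopping line and
\begin{equation}\label{ito}
\Pi_{L_\sigma}(\varphi)=\varphi(\xi(\sigma))-\varphi(0)\quad\text{a.s.\ on }\{\sigma<\infty\},\qquad\varphi\in\T.
\end{equation}
\end{proposition}

\begin{proof}
Let $B_\xi$ be the Brownian part of $\xi$, with variance $2ct$, and let $\widetilde N_\xi$ be its compensated jump measure. Put $\Gamma(t)=(\xi(t-),L_\xi(\xi(t-),t))$ and $A_t=\{(s,z):0<z\le L_\xi(s,t)\}$. The process $\Gamma$ is predictable. The occupation formula and the continuity of $L_\xi(s,\cdot)$ give, pathwise and for all Borel $F\ge0$,
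\begin{equation}\label{occ}
\int_0^tF(\Gamma(r))\,dr=\int_{A_t}F(s,z)\,ds\,dz,\qquad t\le\infty.
\end{equation}
Let $\cN'$ be a noise independent of $\xi$. For a pair $\phi=(\phi_0(s,z),\phi_1(s,z,y))$ that is square integrable with respect to the intensities, write $\cN'(\phi)$ for its compensated integral, and set
\[
\cN_t(\phi):=\int_0^t\phi_0(\Gamma(r))\,dB_\xi(r)+\int_0^t\!\int\phi_1(\Gamma(r),y)\,\widetilde N_\xi(dr,dy),\qquad
\cN(\phi):=\cN_\infty(\phi)+\cN'(\phi\one_{A_\infty^c}).
\]
Let $\psi_\phi=c\phi_0^2+\int(1-e^{\ii\phi_1}+\ii\phi_1)\,d\nu$, which is integrable. By \eqref{occ}, the process $\exp\{\ii\cN_t(\phi)+\int_{A_t}\psi_\phi\}$ is a bounded martingale. Conditioning first on $\mathscr F_\infty$, we obtain
\begin{equation}\label{cf}
\E\big[e^{\ii\cN(\phi)}\,\big|\,\mathscr F_\sigma\big]=\exp\Big\{\ii\cN_\sigma(\phi)-\int_{A_\sigma^c}\psi_\phi\Big\}.
\end{equation}
The case $\sigma=0$ shows that the variables $\cN(\phi)$ are the integrals against a noise $\cN$.

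Fix $f\in\mathbb S_n$ and let $E=\{L_\sigma\le f\}\in\mathscr F_\sigma$. Let $\phi$ vanish off $A_f$ and let $\phi'$ vanish on $A_f$. On $E$ we have $A_\sigma\subset A_f$ and $\cN_\sigma(\phi')=0$. So \eqref{cf} gives
\[
\E\big[\one_Ee^{\ii\cN(\phi)}e^{\ii\cN(\phi')}\big]=\E\big[\one_Ee^{\ii\cN(\phi)}\big]\,\E\big[e^{\ii\cN(\phi')}\big].
\]
Hence $\P(E\,|\,\cN)$ is $\mathscr N_f$-measurable, and $X:=L_\sigma$ is a stopping line.

Let $\varphi\in C_c^\infty$. On $\{X^n=f\}\in\mathscr F_\sigma$, It\^o's formula gives
\[
\cN_\sigma(\nabla\varphi\,\one_{A_f})=\varphi(\xi(\sigma))-\varphi(0)-\int X\,d\cL\varphi.
\]
By \eqref{cf}, given $\mathscr F_\sigma$, the difference between $M_{X^n}(\nabla\varphi)$ and this quantity is centered with variance $\int(X^n-X)Q_{\nabla\varphi}$. The variance tends to $0$, which proves \eqref{ito} for $\varphi\in C_c^\infty$. Lemma~\ref{L.Pi}(1) extends it to $\T$.
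\end{proof}

\section{Comparison of two stopping lines}\label{S.comp}

Let $X_1$ and $X_2$ be stopping lines that are conditionally independent given $\cN$. Put
\[
D:=X_1-X_2,\qquad\Pi^+:=\Pi_{X_1\vee X_2}-\Pi_{X_2},\qquad\Pi^-:=\Pi_{X_1\vee X_2}-\Pi_{X_1}.
\]
Thus $\Pi^\pm$ is the functional $\Pi^U$ for $U=D^\pm$. A \emph{step} in an open interval is a smooth function $\vartheta$ with $\vartheta(-\infty)=0$ and $\vartheta(\infty)=1$ whose derivative has compact support in that interval. This section proves the following result.

\begin{proposition}\label{P.key}
Let $I$ be a bounded open interval and let $\Omega_0\subset\{X_1\vee X_2<\infty\}$ be an event. Suppose that, a.s.\ on $\Omega_0$, we have $\Pi^+=\Pi^-$ on $I$ and $\Pi^+(\vartheta)-\Pi^-(\vartheta)\in\mathbb Z$ for each step $\vartheta$ in $I$. Then, a.s.\ on $\Omega_0$, the distribution $\Pi^+$ is a non-negative measure on $I$.
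\end{proposition}

Fix compact intervals $I_0,I_1,I_2\subset I$, each contained in the interior of the next. Fix $\theta\in C_c^\infty(I)$ with $\one_{I_2}\le\theta\le1$. It suffices to prove the claim in the interior of $I_0$. We may assume that $X_1\vee X_2\le R\one_{[-R,R]}$ on $\Omega_0$ for a constant $R$. All constants may depend on these data, and we work on $\Omega_0$ throughout.

Write $\Pi=\Pi^+$. Let $Z$ be the boundary of $\{D>0\}$, and let $d_Z(x)$ be the distance from $x$ to $Z$. The set $Z$ is closed and nowhere dense, and $D=0$ on $Z$.

\subsection{Auxiliary lemmas}

From now on $z=x+\ii h$ denotes a complex number. Let $\vartheta_*$ be the step that equals $1-\theta$ to the right of $I_2$ and $0$ elsewhere. For $h>0$, define
\[
\cE(z):=\exp\big\{\Pi\big(\theta\log(z-\cdot)\big)+\ii\pi\Pi(\vartheta_*)\big\},
\]
with the principal logarithm. This function is holomorphic and has no zeros. Its argument is $\pi\Pi(\vartheta_z)$, where
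\[
\vartheta_z:=\vartheta_*+\pi^{-1}\theta\arg(z-\cdot).
\]
This is a step in $I$. For $x\in I_1$, it tends to $\one_{(x,\infty)}$ off $x$ as $h\downarrow0$.

\begin{lemma}\label{L.off}
Almost surely, $\Pi$ is a locally finite sum of unit masses on $I\setminus Z$, and $\cE$ extends holomorphically across $I_1\setminus Z$ with real values there.
\end{lemma}

\begin{proof}
Let $J\subset I\setminus Z$ be an open interval with rational endpoints. One of $D^+$ and $D^-$ vanishes on $J$. By Lemma~\ref{L.Pi}(4) and $\Pi^+=\Pi^-$, the restriction of $\Pi$ to $J$ counts the landing points $s+y$ of the atoms of that part. Near a point of $J\cap I_1$, the function $\cE$ is therefore a polynomial times a holomorphic function without zeros.

Suppose that $J$ carries no mass, and let $\vartheta$ be a step in $J$. Lemma~\ref{L.Pi}(4) and the hypothesis on steps give $\Pi(\vartheta)\in\mathbb Z$. For $x\in J\cap I_1$, we have $\vartheta_{x+\ii h}-\vartheta\to0$ in $C^2$ outside a compact subset of $J$. Hence $\Pi(\vartheta_{x+\ii h})\to\Pi(\vartheta)$, and $\cE(x)$ is real.
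\end{proof}

The modulus of $\cE$ is built from the function $|z-\cdot|$. To absorb the jumps we need two small perturbations of it. Let $m(dr)=K_0\,\omega(r)\one_{(0,r_0)}(r)\,dr$ have total mass at most $1/2$, and let $\gamma\in(0,1/2)$. For $\re p\ge0$, put
\[
g(p):=\int\frac{p^\gamma}{p^\gamma+r^\gamma}\,m(dr),\qquad\alpha(p):=pg'(p),\qquad f^h_\pm(v):=|h+\ii v|\,e^{\pm\re g(h+\ii v)}.
\]
Then $\re g\ge0$ and $|g|,|\alpha|\le1/2$. Both $g(p)$ and $\alpha(p)$ tend to $0$ as $p\to0$. With $p=h+\ii v$, we have
\begin{equation}\label{slope}
|(f^h_\pm)'(v)|\le e^{|g(p)|}(1+|\alpha(p)|)\le3,\qquad (f^0_-)'(0\pm)=\pm1.
\end{equation}
For $x\in I_1$ and $\delta\in(0,1)$, let $u_{x,\delta}:=(\delta+f^0_-(\cdot-x))^\theta$.

\begin{lemma}\label{L.weights}
The constants $\gamma,K_0,r_0$ can be chosen so that $f^h_+$ is convex for every $h>0$, the function $f^0_-$ is concave on each side of $0$, and
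\begin{equation}\label{super}
\cL u_{x,\delta}/u_{x,\delta}\le(2c/\delta)\,\delta_x+C\,ds,\qquad x\in I_1,\ \delta\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
With $q=(p/r)^\gamma$, we have
\[
\alpha(p)=\gamma\int\frac{m(dr)}{q+2+q^{-1}},\qquad p\alpha'(p)=\gamma^2\int\frac{1-q}{1+q}\cdot\frac{m(dr)}{q+2+q^{-1}}.
\]
Both $q$ and $q+2+q^{-1}$ lie in the sector $|\arg|\le\gamma\pi/2$. Hence $\alpha=|\alpha|(1+O(\gamma))$ and $p\alpha'=O(\gamma)|\alpha|$, with absolute constants. Moreover, $|\alpha(p)|\ge c_\gamma\,m([|p|/2,|p|])$ for some $c_\gamma>0$. Differentiating $\log f^h_\pm=\re(\log p\pm g(p))$ twice in $v$ gives
\[
\frac{(f^h_\pm)''}{f^h_\pm}=\frac{\rho h^2+\rho(\rho-1)v^2}{|p|^4}+O(\gamma)\frac{|\alpha|}{|p|^2},\qquad\rho=1\pm|\alpha|.
\]
Fix $\gamma$ small. The right side is then non-negative for the sign $+$. For the sign $-$ and $h=0$, it is at most $-|\alpha|/(4v^2)$. This proves the convexity and concavity claims. It also gives $(f^0_-)''(v)\le-c'_\gamma K_0\,\omega(|v|)$ for $0<|v|\le r_0$, with $c'_\gamma>0$.

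Write $u=u_{x,\delta}$. On $I_2$, the measure $u''$ has the atom $2\delta_x$ and is otherwise non-positive. Off $I_2$ it has a bounded density. By \eqref{Lk}, away from $x$ we have
\[
\cL u(s)\le cu''(s)+C\omega(|s-x|),
\]
with $C$ independent of $K_0$ and $r_0$. Choose $K_0$ with $cc'_\gamma K_0\ge C$. Then choose $r_0$ smaller than the distance from $I_1$ to $I_2^c$, and so small that $m$ has mass at most $1/2$. We get $\cL u\le0$ for $0<|s-x|\le r_0$. For $|s-x|>r_0$, the function $u$ is bounded below by a positive constant and $\cL u$ is bounded above.
\end{proof}

Define
\[
\Psi_\delta(x):=\Pi(\log u_{x,\delta}),\qquad F_\pm(z):=\exp\Pi\big(\theta\log f^h_\pm(\cdot-x)\big),
\]
so that $|\cE|^2=F_+F_-$.

\begin{lemma}\label{L.H1}
The function $F^*(x):=\sup_{0<h\le1}F_-(x+\ii h)$ is a.s.\ integrable on $I_0$. Moreover, $\int_{I_0}|\Psi_\delta(x)|\,dx$ is bounded in probability as $\delta\downarrow0$.
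\end{lemma}

\begin{proof}
Apply \eqref{exp2} to $\varphi=\log u_{x,\delta}$. Use $U=D^+$ on $\{D(x)\le0\}$ and $U=D^-$ on $\{D(x)>0\}$. In both cases $\Pi^U(\varphi)=\Psi_\delta(x)$ and $U(x)=0$, so the Dirac mass in \eqref{super} does not contribute. Therefore
\begin{equation}\label{L1}
\E\big[e^{\Psi_\delta(x)};\Omega_0\big]\le C,\qquad x\in I_1,\ \delta\in(0,1).
\end{equation}
By Fatou's lemma, for almost every sample point there is a sequence $\delta\downarrow0$ along which $e^{\Psi_\delta/2}\one_{I_1}$ converges weakly in $L^2$. Call the limit $\mathfrak f$.

Take a smooth $\theta_1$ with $0\le\theta_1\le\one_{I_1}$ and $\theta_1=1$ near $I_0$. Since $g$ is bounded and holomorphic,
\[
\log f^h_-(s-x)=\int P_h(x-x')\log f^0_-(s-x')\,dx'.
\]
Insert $1=\theta_1(x')+(1-\theta_1(x'))$ in this integral. As a function of $s$, the second part is bounded in $C^2(I)$, uniformly in $x\in I_0$ and $h\le1$. The first part is the limit in $C^2(I)$ of the same integral with $\delta+f^0_-$ in place of $f^0_-$. So there is a finite random variable $\Xi$ such that
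\[
\log F_-(z)\le\Xi+\lim_{\delta\downarrow0}\int\theta_1(x')P_h(x-x')\Psi_\delta(x')\,dx'.
\]
Jensen's inequality gives $F_-(z)^{1/2}\le e^{\Xi/2}(1+P_h*\mathfrak f(x))$. The Hardy--Littlewood maximal theorem in $L^2$ now proves the first claim.

For the second, use $\int\theta_1|\Psi_\delta|\le2\int\theta_1e^{\Psi_\delta}-\int\theta_1\Psi_\delta$. The first term on the right is controlled by \eqref{L1}. The second converges a.s., by the same convergence in $C^2(I)$.
\end{proof}

\subsection{Uniform moment estimates}

We next bound $F_+$ near $Z$. Given $x\in I_1$ and $\eta\in(0,1)$, write $w(s):=\eta+|s-x|$. A function $u\in\T$ is a \emph{$C_0$-weight} if $u-1$ has compact support in $I$ and
\[
C_0^{-1}w\le u\le C_0w\ \text{ on }I,\qquad|u''|(\R)\le C_0.
\]
In particular, $|u'|\le C_0$.

\begin{lemma}\label{L.tilt}
For each $C_0$ there are $\beta,\eps,r_1\in(0,1/2]$ such that, for each $r\le r_1$, there is a constant $C$ with the following property. Let $x\in I_1$ and $\eta\le r/4$. Let $u$ be a $C_0$-weight with $|u''|=\mu_1+\mu_2$, where $\mu_1$ is supported in $[x-r,x+r]$ and $\mu_2([x-r,x+r])\le\eps$. Let $\Omega_1\subset\Omega_0$ be an event on which $d_Z(x)\le2\eta$ and $d_Z\le\eps\eta$ on the support of $\mu_1$. Then
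\[
\E\big[\exp\{\Pi(\log u)+\beta|D(s)|/u(s)\};\Omega_1\big]\le C,\qquad s\in\R.
\]
\end{lemma}

\begin{proof}
In this proof, $c_1$ and $C_1$ are positive constants that depend only on $C_0$ and the fixed data. The constant $C$ may also depend on $r$. Take $r_1$ less than half the distance from $I_1$ to $I_2^c$. Put
\[
\widetilde D:=D/u,\qquad S(s):=\sup_{|t-s|\le2\eta}|\widetilde D(t)|,\qquad T:=\int|\widetilde D|\,d|\cL u|.
\]
For a random variable $\Xi$, let $\Lambda(\Xi):=\log\E[e^{\Pi(\log u)+\Xi};\Omega_1]$. This functional is increasing and convex. We must bound
\[
\Lambda^*:=\max\big\{0,\ \Lambda(T),\ \sup\nolimits_s\Lambda(\beta S(s))\big\}.
\]

The symbol $\bar S$ stands for any variable $\int S\,d\varrho$ with $\varrho$ a deterministic probability measure. Jensen's inequality gives $\Lambda(\beta\bar S)\le\Lambda^*$. We have $S(s)\le C$ for $|s-x|>r$, and $S=0$ off $[-R-1,R+1]$. Hence any deterministic measure $\varrho$ with bounded mass on $[-R-1,R+1]$ satisfies
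\begin{equation}\label{avg}
\int S\,d\varrho\le\varrho([x-r,x+r])\,\bar S+C.
\end{equation}
We write $\eps_r$ for any quantity of the form $C_1\int_0^r\omega$. It tends to $0$ with $r$.

\smallskip
\emph{Step 1: an exponential inequality.} Let $\chi\in\T$ have compact support in $I$, with $|\chi|\le1$. Write $\Delta_y\chi(s)=\chi(s+y)-\chi(s)$. A direct computation gives
\[
u\,\cH(\log u+\chi)=(1-\chi)\cL u+\cL(u\chi)+cu\chi'^2+\int u(\cdot+y)\big(e^{\Delta_y\chi}-1-\Delta_y\chi\big)\,\nu(dy).
\]
The sum of the last two terms is at most
\[
q_\chi:=cu\chi'^2+2\int u(\cdot+y)(\Delta_y\chi)^2\,\nu(dy).
\]
Apply \eqref{exp2} to $D^+$ with $\log u+\chi$, and to $D^-$ with $\log u-\chi$. Combine the two bounds by the Cauchy--Schwarz inequality. The terms $\pm\Pi(\chi)$ cancel, and we obtain
\begin{equation}\label{basic}
\Lambda\Big(-\frac12\int\widetilde D\,d\cL(u\chi)-T-\frac12\int|\widetilde D|\,q_\chi\Big)\le0.
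\end{equation}
For fixed $\eta$, the variables $T$ and $S(s)$ are uniformly bounded. So the case $\chi=0$ shows that $\Lambda^*<\infty$.

For $t$ between $s$ and $s+y$, we have $u(s+y)\le u(t)+C_0|y|$. Also $(\Delta_y\chi(s))^2\le|y|\,|\int_s^{s+y}\chi'^2|$ and $\int(\Delta_y\chi)^2\le|y|\,\|\chi'\|_{L^1}^2$. Consequently,
\[
\int u(s+y)(\Delta_y\chi(s))^2\,ds\le y^2\Big(\int u\chi'^2+C_0\|\chi'\|_{L^1}^2\Big).
\]
The left side is also at most $C_1\|\chi\|_\infty^2$, which we use for $|y|>1$. Therefore
\begin{equation}\label{mass}
\int q_\chi\le C_1\Big(\int u\chi'^2+\|\chi'\|_{L^1}^2\Big).
\end{equation}

\emph{Step 2: increments.} For $|s-x|\le2r$, put
\[
\psi_s(t):=\tfrac12\theta(t)\big(|t-s|-|x-s|\big),\qquad Y(s):=\int\widetilde D\,d\cL\psi_s.
\]
The process $Y$ is continuous. By \eqref{Lk}, the measure $\cL\psi_s-c\delta_s$ has a density bounded by $C_1\omega(|\cdot-s|)$. Hence, for $|s-x|\le r$,
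\begin{equation}\label{YD}
\sup_{|s'-s|\le2\eta}|Y(s')-c\widetilde D(s')|\le C_1\int\omega(|t|)S(s+t)\,dt\le\eps_r\bar S+C.
\end{equation}

For $s\ne s'$ in $[x-2r,x+2r]$, let $\chi_0=(\psi_s-\psi_{s'})/u$ and $d=1\wedge(|s-s'|/\eta)$. We claim that
\begin{equation}\label{ramp}
\|u\chi_0'\|_\infty\le C_1,\qquad\|\chi_0'\|_{L^1}\le C_1d.
\end{equation}
Indeed, $|\psi_s-\psi_{s'}|\le|\cdot-x|\wedge|s-s'|$ and $|\psi_s'-\psi_{s'}'|\le\one_J+C_1|s-s'|$, where $J$ is the interval between $s$ and $s'$. This gives the first bound. It also gives $|\chi_0'|\le C_1(\one_J/\eta+|s-s'|/w^2)$, so $\|\chi_0'\|_{L^1}\le C_1|s-s'|/\eta$.

It remains to show that $\|\chi_0'\|_{L^1}\le C_1$. By the triangle inequality and symmetry, we may take $s=x<s'$. Then $\chi_0=0$ to the left of $x$. To the right of $s'$, the bound $C_1|s'-x|/w^2$ has integral at most $C_1$. On $(x,s')$,
\[
|\chi_0'(t)|=\frac{|u(t)-(t-x)u'(t)|}{u(t)^2}\le\frac{C_1}{w(t)^2}\Big(\eta+\int_{(x,t]}(t'-x)\,|u''|(dt')\Big).
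\]
By Fubini's theorem this also has integral at most $C_1$. This proves \eqref{ramp}.

By \eqref{mass} and \eqref{ramp}, we may fix $C_1$ so that $\chi=\lambda\chi_0$ satisfies $\|\chi\|_\infty\le C_1|\lambda|d$ and $\int q_\chi\le C_1\lambda^2d$. Assume $\beta\le1/C_1$, and take $\lambda=\pm\sqrt{\beta/(C_1d)}$. Then \eqref{basic} yields
\[
\Lambda\big(\tfrac\lambda2(Y(s')-Y(s))-T-\beta\bar S\big)\le0.
\]
Average the argument of $\Lambda$ with $T$ and $\beta\bar S$, using equal weights. Convexity gives
\begin{equation}\label{incr}
\Lambda\big(c_1\sqrt{\beta/d}\;|Y(s')-Y(s)|\big)\le\tfrac23\Lambda^*+\log2.
\end{equation}

Let $J\subset[x-2r,x+2r]$ be a closed interval. Let $O_j$ be the largest absolute increment of $Y$ over the $2^j$ equal subintervals of $J$. By \eqref{incr},
\[
\Lambda\big(c_12^{j/2}\sqrt{\beta\eta/|J|}\;O_j\big)\le\tfrac23\Lambda^*+(j+1)\log2.
\]
We have $\osc_JY\le2\sum_{j\ge0}O_j$. Use convexity with weights proportional to $2^{-j/2}$. After decreasing $c_1$, we get
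\begin{equation}\label{osc}
\Lambda\big(c_1\sqrt{\beta\eta/|J|}\;\osc_JY\big)\le\tfrac23\Lambda^*+C.
\end{equation}

\emph{Step 3: closing the estimate.} The function $\widetilde D$ has a zero within $2\eta$ of $x$. By \eqref{YD}, for $|s-x|\le r$,
\[
cS(s)\le\osc_{[s-2\eta,s+2\eta]}Y+|Y(s)-Y(x)|+\osc_{[x-2\eta,x+2\eta]}Y+\eps_r\bar S+C.
\]
Fix $\beta$ so small that $4\beta/c\le c_1\sqrt\beta/2$, and require $4\eps_r\le c$. Convexity with four equal weights, together with \eqref{incr} and \eqref{osc}, gives
\begin{equation}\label{Sb}
\Lambda(\beta S(s))\le\tfrac34\Lambda^*+C,\qquad|s-x|\le r.
\end{equation}

Every point of the support of $\mu_1$ lies within $\eps\eta$ of a zero of $\widetilde D$. By \eqref{Lk}, \eqref{avg} and \eqref{YD},
\[
T\le\int\osc_{[t-\eps\eta,t+\eps\eta]}Y\;\mu_1(dt)+(c\eps+\eps_r)\bar S+C.
\]
Choose $\eps$ and $r_1$ so small that $2C_0\le c_1\sqrt{\beta/(2\eps)}$ and $2(c\eps+\eps_r)\le\beta$. Convexity with two equal weights, together with \eqref{osc}, gives $\Lambda(T)\le\frac56\Lambda^*+C$.

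For $|s-x|>r$, we have $\Lambda(\beta S(s))\le\Lambda(T)+C$. Combining these bounds with \eqref{Sb} gives $\Lambda^*\le\frac56\Lambda^*+C$. Since $\Lambda^*$ is finite, it is bounded by a constant.
\end{proof}

\begin{lemma}\label{L.ring}
For all sufficiently small $\eta$, all $x\in I_0$ and all $h\in(0,2\eta]$,
\[
\E\big[F_+(x+\ii h);\ \Omega_0,\ d_Z(x)\le2\eta,\ h\vee d_Z(x)\ge\eta\big]\le C.
\]
\end{lemma}

\begin{proof}
Let $f=f^h_+(\cdot-x)$. We replace $f$ by a larger function whose second derivative is concentrated near $Z$. Let $K>6$ and $\eps\le1/2$ be constants to be fixed. Divide $[x-K\eta,x+K\eta]$ into $\lceil2K/\eps\rceil$ equal closed cells. Split the event in the statement according to the set $\mathbf k$ of cells that meet $Z$. The number of pieces is bounded, so it suffices to treat one nonempty piece $\Omega_1$.

Let $\bar f$ equal $f$ on the cells of $\mathbf k$ and outside $(x-K\eta,x+K\eta)$, and interpolate linearly elsewhere. Since $f$ is convex, $\bar f$ is convex and $\bar f\ge f$. By \eqref{slope}, $\bar f$ is $3$-Lipschitz. On $\Omega_1$, the support of $\log\bar f-\log f$ is disjoint from $Z$. So Lemma~\ref{L.off} gives
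\begin{equation}\label{major}
F_+(x+\ii h)\le\exp\Pi(\log u),\qquad u:=\bar f^{\,\theta}.
\end{equation}

Some point $s_0$ with $|s_0-x|\le2\eta$ lies in a cell of $\mathbf k$, and there $\bar f(s_0)=f(s_0)\le6\eta$. We have $\bar f\ge|\cdot-x|$. We also have $\bar f\ge\eta/2$, because either $h\ge\eta$ or all cells of $\mathbf k$ are at distance at least $\eta/2$ from $x$. Thus, for small $\eta$, the function $u$ is a $C_0$-weight with $C_0$ independent of $K$ and $\eps$. Take $\eps$ from Lemma~\ref{L.tilt}.

Let $\mu_1$ be the restriction of $|u''|$ to the cells of $\mathbf k$, and let $\mu_2$ be the rest. Suppose that $K\eta<r$. Within $[x-r,x+r]$, the measure $\mu_2$ is carried by $\{|s-x|\ge K\eta\}$. By convexity and \eqref{slope},
\[
\bar f'\big((x+K\eta)-\big)\ge\frac{\bar f(x+K\eta)-\bar f(s_0)}{x+K\eta-s_0}\ge\frac{K-6}{K+2},\qquad\bar f'(x+r)\le1+o(1)\quad(r\downarrow0).
\]
The same holds on the left of $x$, with signs reversed. Hence $\mu_2([x-r,x+r])\le\eps$ if $K$ is large and $r$ is small. Lemma~\ref{L.tilt} and \eqref{major} finish the proof.
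\end{proof}

\subsection{Boundary values and proof of Proposition~\ref{P.key}}

The set $Z$ may have positive Lebesgue measure, so we must also show that $\cE$ has real boundary values on $Z$. In the next lemma, ``in measure'' refers to $\P\otimes dx$ restricted to $\Omega_0\cap\{x\in Z\cap I_0\}$.

\begin{lemma}\label{L.real}
As $\eta\downarrow0$, we have $\sin\arg\cE(x+\ii\eta)\to0$ in measure.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L.tilt} with $u=u_{x,\eta}$, $\mu_1=2\delta_x$ and $\Omega_1=\Omega_0\cap\{x\in Z\}$. This is allowed because $\mu_2([x-r,x+r])=2(1-(f^0_-)'(r))$ tends to $0$ with $r$. We obtain
\[
\E\big[e^{\Psi_\eta(x)}(D(s)/w(s))^2;\Omega_1\big]\le C.
\]
By Lemma~\ref{L.H1}, the family $\Psi_\eta$ is bounded in measure. Therefore $\int(D/w)^2\,d\varrho$ is bounded in measure, for any deterministic measures $\varrho=\varrho_{x,\eta}$ of bounded mass. We use two such measures.

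First take $\varrho(ds)=\eta w^{-2}ds$. Since $D=0$ on $Z$, the Cauchy--Schwarz inequality and Lebesgue's density theorem give
\begin{equation}\label{small}
\int|D|\frac{\eta}{w^3}\le\Big(\int\frac{D^2}{w^2}\,d\varrho\Big)^{1/2}\varrho(Z^c)^{1/2}\longrightarrow0\quad\text{in measure.}
\end{equation}
Next put $\ell(s)=(|s-x|\wedge1)/2$, and take $\varrho(ds)=|s-x|\,\bar\nu(\ell(s))\one_{[-R,R]}(s)\,ds$. Letting $\eta\downarrow0$ in $\int|D|/w\,d\varrho$ shows that $\int|D|\,\bar\nu(\ell)<\infty$ almost everywhere. Apply \eqref{exp1} and \eqref{sum} with $\phi_1=\one_{\{|y|>\ell(s)\vee\delta\}}$, and let $\delta\downarrow0$. It follows that, almost everywhere, only finitely many atoms of $D^+$ satisfy $|y|>\ell(s)$.

The step $\vartheta=\vartheta_{x+\ii\eta}$ satisfies $|\vartheta'|\le C\eta/w^2$ and $|\vartheta''|\le C\eta/w^3$. Call $(s,y)$ \emph{long} if $|y|>(w(s)\wedge1)/2$. Let $\phi$ be the integrand $\nabla\vartheta$ with its jump component set to zero on long pairs. By \eqref{sum},
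\[
\Pi(\vartheta)=\sum_{\text{long atoms of }D^+}\big(\vartheta(s+y)-\vartheta(s)\big)+M^{D^+}(\phi)+\int D^+\kappa,
\]
where $\kappa(s)=\cL\vartheta(s)-\int_{\text{long}}(\vartheta(s+y)-\vartheta(s))\,\nu(dy)$.

By Taylor's formula and the bound $\int_{t<|y|\le1}|y|\,\nu(dy)\le C/t$, we have $|\kappa|+Q_\phi\le C\eta/w^3$ on $[-R,R]$. By \eqref{small} and \eqref{leng}, the last two terms tend to $0$ in measure. The sum runs over a subset of the finite set of atoms found above, and eventually over all of it. For fixed $x$, almost surely no atom has $s=x$ or $s+y=x$. So the sum converges to an integer, and $\sin(\pi\Pi(\vartheta))\to0$ in measure.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.key}]
For $z=x+\ii h$ with $0<h\le2\eta$, put
\[
e_\eta(z):=\one_{\{\eta\le d_Z(x)\le2\eta\}}+\one_{\{d_Z(x)\le2\eta,\ h\ge\eta\}}\big(|\sin\arg\cE(z)|+\eta\big),\qquad
\Delta_\eta:=\frac1\eta\int_{I_0}\int_0^{2\eta}|\cE|\,e_\eta\,dh\,dx.
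\]
Since $|\cE|^2=F_+F_-$, the Cauchy--Schwarz inequality gives
\[
\Delta_\eta^2\le\Big(\frac1\eta\int_{I_0}\int_0^{2\eta}F_+\one_{\{e_\eta\ne0\}}\,dh\,dx\Big)\Big(\int_{I_0}F^*(x)\,\frac1\eta\int_0^{2\eta}e_\eta^2\,dh\,dx\Big).
\]
The first factor is bounded in probability by Lemma~\ref{L.ring}. In the second factor, $\eta^{-1}\int e_\eta^2\,dh$ is uniformly bounded. It vanishes for small $\eta$ if $x\notin Z$, and it tends to $0$ in measure on $\{x\in Z\}$ by Lemma~\ref{L.real}. Since $F^*$ is integrable, $\Delta_\eta\to0$ in probability. Fix a sample point at which $\Delta_\eta\to0$ along a subsequence.

By Lemma~\ref{L.off}, the formula $\cE(\bar z)=\overline{\cE(z)}$ extends $\cE$ holomorphically across $I_1\setminus Z$ to the lower half-plane. Take $x_1<x_2$ in $I_0\setminus Z$, and let $\mathcal C$ be the circle with diameter $[x_1,x_2]$. With $\Theta(t)=1\wedge(2-t)^+$, put
\[
\Theta_\eta(z):=\one_{[x_1,x_2]}(x)\,\Theta(d_Z(x)/\eta)\,\Theta(|h|/\eta).
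\]
For small $\eta$, this function is Lipschitz, is supported inside $\mathcal C$, and equals $1$ near $Z\cap[x_1,x_2]$. Let $n\ge0$. By Green's formula, $\oint_{\mathcal C}z^n\cE\,dz$ is a fixed multiple of
\[
\iint z^n\cE\,\bar\partial\Theta_\eta\,dx\,dh=\iint_{h>0}\Big(\re(z^n\cE)\,\partial_x\Theta_\eta-\im(z^n\cE)\,\partial_h\Theta_\eta\Big)\,dx\,dh.
\]
On the support of $\Theta_\eta$ we have $|\im(z^n\cE)|\le C_n|\cE|(|\sin\arg\cE|+\eta)$. So the right side is at most $C_n\Delta_\eta$ in absolute value. It follows that $\oint_{\mathcal C}z^n\cE\,dz=0$ for all $n\ge0$.

The Laurent series of $\cE$ near $\mathcal C$ therefore has no negative powers. The disc minus $Z$ is connected, so $\cE$ extends holomorphically to the whole disc. The extension is real on $(x_1,x_2)$, and its zeros $p_j$, listed with multiplicity, are real.

Finally, $\partial_h\log|\cE(z)|=\pi\Pi(\theta P_h(x-\cdot))$. Integrate this identity against $\varphi\in C_c^\infty(x_1,x_2)$ and let $h\downarrow0$. The right side tends to $\pi\Pi(\varphi)$. After factoring out the zeros of $\cE$, we see that the left side tends to $\pi\sum_j\varphi(p_j)$. Hence $\Pi=\sum_j\delta_{p_j}$ on $(x_1,x_2)$. Since $Z$ is nowhere dense, such intervals cover the interior of $I_0$.
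\end{proof}

\section{Strong existence and uniqueness}\label{S.strong}

To recover the path we need inverse local times at all levels. Fix $a\in\R$ and $\zeta>0$, and let
\[
\tau=\tau^a_\zeta:=\inf\{t:L_\xi(a,t)\ge\zeta\}.
\]
Call a stopping line $X$ an \emph{$(a,\zeta)$-solution} if, a.s.\ on $\{X<\infty\}$, we have $X(a)=\zeta$ and $\Pi_X(\varphi)=\varphi(a)-\varphi(0)$ for each $\varphi\in\T$. By Lemma~\ref{L.equiv}, the $(0,\zeta)$-solutions are exactly the solutions of \eqref{SIE}.

The time $\tau$ is predictable, and on $\{\tau<\infty\}$ it is a point of left increase of $L_\xi(a,\cdot)$. Hence $\xi(\tau)=\xi(\tau-)=a$ a.s.\ on this event. By Proposition~\ref{P.exist}, $L_\tau$ is an $(a,\zeta)$-solution.

\begin{proposition}\label{P.least}
Let $(\xi,\cN)$ be as in Proposition~\ref{P.exist}. Let $X$ be an $(a,\zeta)$-solution that is conditionally independent of $\xi$ given $\cN$. Then $L_\tau\le X$ a.s.
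\end{proposition}

\begin{proof}
We work on $\{X<\infty\}$. The graph of $X$ has zero area. By \eqref{occ} and Fubini's theorem, for almost every $t$ we have $L_\xi(\xi(t),t)\ne X(\xi(t))$ a.s. Fix such a $t$, and use the notation of Section~\ref{S.comp} with $X_1=L_{t\wedge\tau}$ and $X_2=X$. By \eqref{ito},
\begin{equation}\label{diff}
\Pi^+-\Pi^-=\Pi_{X_1}-\Pi_{X_2}=\delta_{\xi(t\wedge\tau)}-\delta_a.
\end{equation}

For each bounded open interval $I$ with rational endpoints, apply Proposition~\ref{P.key} on the event that $\tau\le t$ or $a,\xi(t)\notin I$. It shows that $\Pi^+\ge0$ on $\R$ if $\tau\le t$, and that $\Pi^+\ge0$ on $\R\setminus\{a,\xi(t)\}$ if $\tau>t$.

In the latter case, $D(a)<0$ and $D(\xi(t))\ne0$. Near a point where $D<0$, Lemma~\ref{L.Pi}(4) gives $\Pi^+\ge0$. If $D(\xi(t))>0$, the same lemma gives $\Pi^-\ge0$ near $\xi(t)$, and then $\Pi^+\ge0$ there by \eqref{diff}. Thus $\Pi^+$ is always a non-negative measure on $\R$. By Lemma~\ref{L.Pi}(1), its total mass is $\Pi^+(1)=0$. Hence $\Pi^+=0$.

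Put $\mathfrak m(s):=\E[D^+(s);X<\infty]$, so that $\int\mathfrak m\le t$. Since $\Pi^+=0$ and $e^v\ge1+v$, inequality \eqref{exp2} gives
\[
\int\mathfrak m\,\cH(\lambda\varphi)\ge0,\qquad\lambda\in\R,\ \varphi\in C_c^\infty.
\]
Dividing by $\lambda$ and letting $\lambda\to0$ from both sides, we get $\int\mathfrak m\,\cL\varphi=0$. By dominated convergence this extends to $\varphi=e^{\ii\lambda\cdot}$. As $\varPhi(\lambda)\ne0$ for $\lambda\ne0$, the Fourier transform of $\mathfrak m$ vanishes. So $\mathfrak m=0$ a.e., and by continuity $L_{t\wedge\tau}\le X$ a.s.

In particular, $t\wedge\tau=\int L_{t\wedge\tau}\le\int X<\infty$. Letting $t\to\infty$ shows that $\tau<\infty$ and $L_\tau\le X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Following \cite{YW}, let $\xi$ and $\xi'$ be conditionally independent given $\cN$, each with the conditional law from Proposition~\ref{P.exist}. Proposition~\ref{P.least} applies in both directions, so their stopped local times $L_\tau$ coincide a.s. The conditional law of $L_\tau$ given $\cN$ is thus a.s.\ a point mass. This proves that
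\begin{equation}\label{meas}
L_{\tau^a_\zeta}\ \text{is a.s.\ equal to a measurable function of }\cN,\qquad a\in\R,\ \zeta>0.
\end{equation}
Let $X_\zeta$ be this function for $a=0$. It is a strong solution and satisfies (1).

Let $X$ be any solution. Extend the space by a process $\xi$ that has the above conditional law and is conditionally independent of $X$ given $\cN$. Proposition~\ref{P.least} gives $X\ge X_\zeta$.

Suppose that $\P(X<\infty)=\P(X_\zeta<\infty)$. The two events then agree up to a null set. On this event, $U=X-X_\zeta$ satisfies $U(0)=0$ and $\Pi^U=0$. Define $\varphi\in\T$ by $e^{\varphi(s)}=1+\|G\|_\infty-G(-s)$. By Lemma~\ref{L.G}, we have $\cL e^\varphi=\delta_0-G(-s)\,ds$. Since $X_\zeta$ is a function of $\cN$, inequality \eqref{exp2} applies with $X'=X_\zeta$ and gives
\[
\E\Big[\exp\Big\{\int U(s)G(-s)e^{-\varphi(s)}\,ds\Big\};\,X<\infty\Big]\le\P(X<\infty).
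\]
The exponent is non-negative, so it vanishes a.s. Since $G>0$ a.e.\ and $U$ is continuous, $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{meas}, the times $\tau^a_\zeta=\int L_{\tau^a_\zeta}(x)\,dx$, for rational $a$ and $\zeta>0$, are a.s.\ measurable functions of $\cN$. The finite ones are dense in $\R_+$. Indeed, for $t_1<t_2$, the continuous function $L_\xi(\cdot,t_2)-L_\xi(\cdot,t_1)$ has integral $t_2-t_1>0$. So there are rationals $a$ and $\zeta$ with $L_\xi(a,t_1)<\zeta<L_\xi(a,t_2)$, and then $\tau^a_\zeta\in(t_1,t_2)$.

At each such time $\xi(\tau^a_\zeta)=a$. By right-continuity, $\xi$ is therefore a.s.\ equal to a measurable function $\mathfrak X(\cN)$. The remaining claims follow from the definition of $X_\zeta$.
\end{proof}

\end{document}
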